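# Beyond 3/2 for maximum stable matching with ties

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a randomized polynomial-time (3/2 − Ω(1/log n))-approximation for maximum stable matching with arbitrary two-sided ties and incomplete lists (Max-SMTI). We show that no constant below 3/2 is achievable under the ordinary Unique Games Conjecture, which was previously known only under stronger hypotheses. For Csáji's more general model, with critical vertices, critical edges, free edges and blocking thresholds, we reduce the running time of the 3/2-approximation from O(nm) to m^{1+o(1)} and extend it to arbitrary edge weights.

## 1. Introduction

Let G = (U ∪ W, E) be a bipartite graph with n vertices and m ≥ 1 edges. Parallel edges are allowed, and there are no isolated vertices. Each vertex v gives a score p_v(e) to each edge e in the set E(v) of its incident edges. Higher scores are better, and ties are allowed. For a matching M, let M(v) be its edge at v, or ∅ if there is none.

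An edge *blocks* M if each of its ends is unmatched or strictly prefers it to its edge in M. A matching with no blocking edge is *stable*. Max-SMTI asks for a stable matching of the maximum size, OPT.

### Previous results

The best known ratio for Max-SMTI is 3/2, due to McDermid [19]. Király [14] and Paluch [21] achieved it in linear time. For ties of length at most L, Koenemann, Pashkovich and Tofigzade [15] obtain 3/2 − 1/(4L−2), which is 3/2 − Θ(1/n) in general. For one-sided ties, Lam and Plaxton [17] obtain 1 + 1/e. The standard linear relaxation has integrality gap 3/2 − o(1) [11].

Building on the edge duplication of Yokoi [24] and of Csáji, Király and Yokoi [9], Csáji [8] extended the ratio 3/2 to a general problem, Max-cγ-SMTI (see Section 4). His algorithm takes O(|C|m) time for a nonempty set C of critical vertices, so O(nm) in the worst case.

Under the Unique Games Conjecture (UGC) [12], Max-SMTI is hard to approximate within 4/3 − ε [23]. Hardness of 3/2 − ε was known in two settings:

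- under the Strong UGC or the Small Set Expansion Hypothesis, by Dudycz, Manurangsi and Marcinkowski [10];
- under UGC for the different problem with free edges, by Askalidis et al. [1].

### New results

**Theorem 1.** There are an absolute constant c > 0 and a randomized polynomial-time algorithm for Max-SMTI with the following guarantee. The algorithm always returns a stable matching M, and with probability at least 2/3,

$$\frac{\mathrm{OPT}}{|M|}\le \frac32-\frac{c}{\ln(2\,\mathrm{OPT})}\le\frac32-\frac{c}{\ln n}.$$

**Theorem 2.** Assuming UGC, for every ε > 0 it is NP-hard to approximate Max-SMTI within 3/2 − ε. This holds even if both ends of every edge give it the same score.

A proof of UGC has recently been announced [20]. Granting that proof, Theorem 2 gives NP-hardness with no further assumption. None of our arguments relies on it.

**Theorem 3.** Max-cγ-SMTI can be 3/2-approximated by one maximum-weight bipartite matching computation (with its dual solution) and O(m log m) further time. The total is randomized m^{1+o(1)} time. The reduction also works when "critical" means "of maximum weight" for arbitrary nonnegative edge weights.

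Theorem 1 improves the ratio in the main theorem of [8] for ordinary stability. Theorem 3 improves its running time and scope in the full one-to-one model. We do not prove the smaller ratio in the full model, and we do not treat the matroid extension in [8]. The constant c is very small, and we have not optimized it.

We use throughout that the Gale–Shapley algorithm finds a stable matching in linear time when preferences are strict, also with parallel edges.

## 2. Proof of Theorem 1

Assume that scores are positive integers, and put p_v(∅) = −1.

### 2.1 The algorithm

We use a Sherali–Adams type relaxation. For every set S of at most three vertices, it has a probability distribution over assignments (N(v))_{v∈S}, where N(v) ∈ E(v) ∪ {∅}. These distributions must have consistent marginals. For every edge e = uw with u, w ∈ S, each assignment in the support must satisfy:

- **(L1)** N(u) = e if and only if N(w) = e.
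- **(L2)** p_u(N(u)) ≥ p_u(e) or p_w(N(w)) ≥ p_w(e).

The probability of any event involving at most three vertices is then well defined. Put x_e = Pr[N(u) = e] for e = uw, and maximize Z = Σ_e x_e. This is a linear program of polynomial size. Every stable matching gives a feasible solution, so Z ≥ OPT ≥ 1.

The *mass* of an edge set E′ is x(E′) = Σ_{e∈E′} x_e. Write x(v) = x(E(v)) ≤ 1, and let x(v,B) be the mass of the edges from v to a vertex set B.

The algorithm is as follows.

1. Solve the linear program.
2. Put each edge e into a set F independently with probability min(1, 250x_e).
3. Replace each edge e = uw by three copies, with these *levels*:

| copy | level at u | level at w |
|---|---|---|
| e^u | p_u(e) + 1/2 | 0 |
| e^0 | p_u(e) | p_w(e) |
| e^w | 0 | p_w(e) + 1/2 |

4. Each vertex ranks its copies by decreasing level. At equal levels, copies of edges in F come first. Remaining ties are broken arbitrarily.
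5. Find a stable matching M′ of this strict instance, and return the set M of the corresponding original edges.

The three copies come from [24, 9]. Linear programs were used to guide tie-breaking for one-sided ties in [11, 17]. The new ingredients are the sampled set F and its analysis.

If an edge e blocked M, then e^0 would block M′. So M is always stable.

The analysis assumes that |M| is very close to 2Z/3 and derives a contradiction. We show that M then contains many sampled edges. We also show that almost all of M lies in a set of tiny mass, which belongs to a fixed family of 2^{O(Z)} sets. With good probability, no such set contains many sampled edges.

### 2.2 An identity for the gap

Let k = |M|, and let A be the set of the 2k matched vertices. For v ∈ A, let ℓ_v be the level of M′(v) at v. An edge e ∈ E(v) is *high at v* if p_v(e) ≥ ℓ_v, and *low at v* otherwise.

Every edge has an end in A. An edge e from v ∈ A to an unmatched vertex is low at v, since otherwise e^v would block M′. For v ∈ A, define:

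- q_v, the mass of the edges that are high at v;
- r_v, the mass of the edges from v to A that are low at v;
- d_v = 1 − x(v).

Thus x(v,A) = q_v + r_v.

A *link* is an edge inside A that is high at both ends. Let h_v be the indicator that N(v) is an edge high at v, so that Pr[h_v = 1] = q_v. By (L2),

$$h_u+h_w\ge 1\quad\text{with probability 1, for every link }uw. \tag{1}$$

For e = uw ∈ M, put s_e = q_u + q_w + d_u + d_w − 1.

**Lemma 4.** Every s_e is nonnegative, and

$$D:=3k-2Z=\sum_{e\in M}s_e+\sum_{v\in A}(d_v+r_v). \tag{2}$$

In particular, 2Z/3 ≤ k ≤ Z. The links have total mass at least (k − D)/2.

*Proof.* If e^0 ∈ M′, then e is a link, and (1) gives q_u + q_w ≥ 1. If e^u ∈ M′, then ℓ_w = 0, so q_w + d_w = 1. The case of e^w is symmetric. Hence s_e ≥ 0.

The mass from v ∈ A to unmatched vertices is x(v) − q_v − r_v. Counting each edge twice gives

$$2Z=\sum_{v\in A}\bigl(2x(v)-q_v-r_v\bigr)=4k-\sum_{v\in A}(2d_v+q_v+r_v).$$

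This rearranges to (2), so k ≥ 2Z/3. Also k ≤ OPT ≤ Z.

An edge that is high at one end is either a link or is counted by r at its other end. So twice the mass of the links is at least Σ_A (q_v − r_v). Since every s_e ≥ 0, this is at least k − Σ_A (d_v + r_v) ≥ k − D. ∎

### 2.3 Two properties of the sample

We need the standard low-diameter decomposition theorem.

**Fact 5** (Bartal [4]; see also [6]). There is an absolute constant K ≥ 1 with the following property. For every pseudometric space with ν ≥ 2 points and every Δ > 0, there is a random partition into parts of diameter at most Δ that separates each pair a, b with probability at most K ln ν · dist(a,b)/Δ.

The following parameters are used only in the analysis:

$$\alpha=2^{-255},\qquad \rho=\frac{\alpha^2}{96K\ln(2\,\mathrm{OPT})},\qquad \varepsilon=\frac{\alpha\rho}{4}.$$

Let V₀ = {v : x(v) ≥ 1/2}, so |V₀| ≤ 4Z. We define two families of edge sets, neither of which depends on F.

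For the first family, fix an ordering of each E(v) by decreasing score. Let P_v(t) be its shortest initial segment of mass at least t, or all of E(v) if there is none. In particular, P_v(0) is empty. For a vector t ∈ {0, 1/100, …, 1}^{V₀}, put

$$E_t=\{e=uw:\ u,w\in V_0,\ e\in P_u(t_u)\cap P_w(t_w)\}.$$

For the second family, take B ⊆ V₀ and put

$$\Phi(B)=\{e=uw:\ u,w\in B,\ x(u,B)+x(w,B)\le 1+\rho\}.$$

**Lemma 6.** With probability at least 2/3, both of the following hold.

- **(a)** F meets every E_t of mass at least Z/10.
- **(b)** |F ∩ Φ(B)| < Z/40 for every B ⊆ V₀ with x(Φ(B)) ≤ αZ.

*Proof.* The sample F misses a given set of mass at least Z/10 with probability at most exp(−25Z). There are at most 101^{4Z} vectors t. So (a) fails with probability at most exp(−6Z).

A sum of independent indicators with mean at most μ is at least a ≥ μ with probability at most (3μ/a)^a, by the Chernoff bound. Take μ = 250αZ and a = Z/40. The bound is then (30000α)^{Z/40} ≤ 2^{−6Z}. There are at most 2^{4Z} sets B, so (b) fails with probability at most 2^{−2Z}.

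Since Z ≥ 1, the two failure probabilities sum to less than 1/3. ∎

### 2.4 A small gap is impossible

Fix a sample F satisfying (a) and (b). Suppose for contradiction that **D ≤ εZ**. Then D ≤ D/ρ ≤ αZ/4.

Put B = A ∩ V₀. Each v ∈ A∖B has x(v) < 1/2 < d_v. Hence (2) gives

$$|A\setminus B|\le 2D,\qquad \sum_{v\in A\setminus B}x(v)\le D. \tag{3}$$

**Step 1: x(Φ(B)) ≤ αZ.**

Call v ∈ B *exceptional* if x(v, A∖B) > ρ. By (3), there are at most D/ρ exceptional vertices. The non-links inside A have mass at most Σ_A r_v ≤ D.

Let Λ be the set of links in Φ(B) that have no exceptional end. Then

$$x(\Phi(B))\le x(\Lambda)+D+D/\rho\le x(\Lambda)+\alpha Z/2. \tag{4}$$

Since q_v ≤ x(v,A), each uw ∈ Λ satisfies q_u + q_w ≤ 1 + 3ρ.

Put τ_u = h_u for u ∈ A ∩ U, and τ_w = 1 − h_w for w ∈ A ∩ W. Define dist(a,b) = Pr[τ_a ≠ τ_b]. Any three vertices have a joint distribution, so this is a pseudometric on A. For uw ∈ Λ, (1) gives

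$$\operatorname{dist}(u,w)=\Pr[h_u=h_w=1]=q_u+q_w-1\le3\rho .$$

Apply Fact 5 with Δ = α/8 and ν = 2k ≤ 2 OPT. By averaging, there is a partition of A into parts of diameter at most Δ such that the edges of Λ between different parts have mass at most

$$3\rho K\ln(2\,\mathrm{OPT})\,Z/\Delta=\alpha Z/4 .$$

Now consider one part Q and fix z ∈ Q. Let e = uw be a link inside Q, with u ∈ U. Applying (L1) in the joint distribution of u, w and z gives

$$x_e=\Pr[N(u)=e,\ \tau_z=0]+\Pr[N(w)=e,\ \tau_z=1].$$

Since e is high at both ends, the first event implies τ_u ≠ τ_z and the second implies τ_w ≠ τ_z. For a fixed vertex v, the events N(v) = e are disjoint for different e. Therefore the links inside Q have mass at most Σ_{v∈Q} dist(v,z) ≤ Δ|Q|.

Summed over all parts, this is at most 2kΔ ≤ αZ/4. Hence x(Λ) ≤ αZ/2, and (4) completes Step 1.

**Step 2: |M ∩ F| ≥ Z/20.**

Let Y be the set of ends of the edges in M ∩ F. We claim that every link e ∈ F has an end in Y. This is clear if e ∈ M. Otherwise, some end v prefers M′(v) to e^0. As p_v(e) ≥ ℓ_v, these two copies have the same level at v. The tie-breaking rule then forces M(v) ∈ F, which proves the claim.

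Suppose |M ∩ F| < Z/20, so that |Y| < Z/10. For v ∈ B∖Y, let t_v be q_v rounded down to a multiple of 1/100. For all other v ∈ V₀, let t_v = 0.

For v ∈ B∖Y, the edges high at v form an initial segment of E(v). So P_v(t_v) consists of high edges, and it omits at most 1/100 of their mass. Consequently, E_t consists of links with no end in Y, and E_t ∩ F = ∅.

On the other hand, a link outside E_t meets Y, or meets A∖B, or is omitted from P_v(t_v) at an end v ∈ B∖Y. By Lemma 4 and (3),

$$x(E_t)\ge\frac{k-D}{2}-|Y|-D-\frac{2k}{100}\ge 0.32Z-0.1Z-1.5D\ge \frac Z{10}.$$

This contradicts (a).

**Step 3: |M ∖ Φ(B)| ≤ αZ.**

By (3), at most 2D edges of M have an end outside B. Every other edge e = uw of M∖Φ(B) satisfies

$$\rho<x(u,B)+x(w,B)-1\le s_e+r_u+r_w.$$

By (2), there are at most D/ρ such edges. The total is at most 2D + D/ρ ≤ αZ.

**Conclusion.** Steps 2 and 3 give |F ∩ Φ(B)| ≥ Z/20 − αZ > Z/40. By Step 1, this contradicts (b).

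So D > εZ whenever (a) and (b) hold. In that case

$$\frac{\mathrm{OPT}}{|M|}\le\frac Zk<\frac3{2+\varepsilon}\le\frac32-\frac\varepsilon2 .$$

This proves Theorem 1 with c = α³/(768K). ∎

## 3. Proof of Theorem 2

A *unique game* is a loopless multigraph with a permutation π_e of [R] on each oriented edge e = (v,v′). A labeling λ *satisfies* e if λ(v′) = π_e(λ(v)). Reversing an edge inverts its permutation. UGC states that for every η > 0 there is an R for which it is NP-hard to distinguish the following cases.

- **Yes:** some labeling satisfies at least a 1 − η fraction of the edges.
- **No:** every labeling satisfies at most an η fraction of the edges.

We use coordinate encodings in the style of [13, 3], and private last-choice partners as in reductions from minimum maximal matching (see [10]). The new idea is to rank partners by their distance scale. A pigeonhole argument over the scales then replaces the expansion assumptions of [10].

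### 3.1 Tools and parameters

Fix a large integer J. Put t = J^J and Q = {0, 1, …, 2Jt − 1}^R. Norms ‖·‖₁ refer to the uniform probability measure.

**Fact 7** (Austin [2, Theorem 1.1], for an interval). For every compact interval I and all L, ζ > 0, there is an integer b, independent of R, with the following property. Every function I^R → ℝ that is L-Lipschitz for the ℓ_∞ metric is within ζ in ‖·‖₁ of a function of at most b coordinates.

We need a discrete version, for some b = b(J) ≥ 1:

> **(∗)** Every f : Q → ℝ that is (1/J)-Lipschitz for ℓ_∞ is within 2/J in ‖·‖₁ of a function of at most b coordinates.

To prove (∗), extend f to [0, 2Jt]^R with the same Lipschitz constant and apply Fact 7 with ζ = 1/J. Then average the approximating function over each unit cell x + [0,1)^R. On that cell, the extension is within 1/J of f(x).

We also use standard expanders [22]. For an absolute constant d, one can construct in polynomial time, on any given number of nodes, a multigraph of maximum degree at most d in which every set S of at most half the nodes has at least |S| outgoing edges.

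Choose

$$\eta=\frac1{J\max\{b^2,(d+2)^t\}},$$

and take a unique game with this η. The number R is then a constant.

### 3.2 The construction

First build a graph H by expander replacement [22]. Its nodes are the pairs (v,e), where v is an end of the game edge e. The nodes with first component v form the *cloud* of v. Put an expander on each cloud, with identity permutations on its edges. For each game edge e = (v,v′), join (v,e) to (v′,e) by an edge with permutation π_e. The graph H has maximum degree at most d + 1.

Next build a graph Γ on Ω = V(H) × Q. Call each set {a} × Q a *block*. The edges of Γ are of two kinds:

- (a,x) is adjacent to (a,y) if ‖x − y‖_∞ = 1.
- (a,x) is adjacent to (a′,πx) if (a,a′) is an edge of H with permutation π. Here (πx)_{π(i)} = x_i.

In this section, dist denotes distance in Γ.

The Max-SMTI instance has a *core man* u_ω and a *core woman* w_ω for each ω ∈ Ω. Every edge has a *tier*, and both of its ends prefer lower tiers. Edges of equal tier are tied.

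- If ω = (a,x) and ω′ = (a,y) with x ≤ y coordinatewise, then u_ω w_{ω′} is an edge of tier 0.
- Otherwise, u_ω w_{ω′} is an edge exactly when dist(ω,ω′) ≤ t. Its tier is the least j ∈ {1, …, J} with dist(ω,ω′) ≤ J^j.
- Each core agent also has a private partner of degree one, joined by an edge of tier J + 1.

The construction takes polynomial time.

### 3.3 The Yes case

**Lemma 8.** In the Yes case, OPT ≥ (3/2 − 1/J)|Ω|.

*Proof.* Take a labeling λ that satisfies a 1 − η fraction of the game edges. Give each node a = (v,e) of H the label λ(a) = λ(v). At most η|V(H)| nodes are ends of violated edges.

Call a node *good* if its distance in H from all such ends exceeds t. The fraction of nodes that are not good is at most η(d+2)^t ≤ 1/J.

Put val(a,x) = x_{λ(a)}, and define

$$T=\{(a,x): a\text{ good},\ \operatorname{val}(a,x)<(J-1)t\},$$

$$S=\{(a,x): a\text{ good},\ \operatorname{val}(a,x)\ge (J+1)t\}.$$

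A path in Γ of length at most t that starts in a good block crosses no violated edge. So val changes by at most 1 at each of its steps, and dist(S,T) > t. Also, a tier-0 edge u_ω w_{ω′} has val(ω) ≤ val(ω′). Therefore no edge joins a man indexed by S to a woman indexed by T.

Adding (J+1)t to coordinate λ(a) defines a bijection σ : T → S. Form a matching as follows.

- For ω ∈ T, match u_ω to w_{σ(ω)}.
- For ω ∉ S ∪ T, match u_ω to w_ω.
- Match the men indexed by S and the women indexed by T to their private partners.

The first two rules use tier-0 edges. Every core agent is matched, so no private edge blocks. The only core agents who can improve are men indexed by S and women indexed by T, and no edge joins them. So the matching is stable.

Its size is |Ω| + |T|, and |T| ≥ ½(1 − 1/J)²|Ω| ≥ (1/2 − 1/J)|Ω|. ∎

### 3.4 The No case

**Lemma 9.** In the No case, let h : Ω → [0,1] be (1/J)-Lipschitz for dist, and write h_a = h(a,·). There are constants c_a such that the average of ‖h_a − c_a‖₁ over a ∈ V(H) is at most (3d+8)/J.

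*Proof.* Let f be a real function on a cloud. Applying the expansion property to the level sets of f gives

$$\sum_a|f(a)-\operatorname{median}(f)|\le\sum_{aa'}|f(a)-f(a')|,$$

where the right side runs over the expander edges. Replacing the median by the mean at most doubles the left side.

Let h̄_v be the average of h_a over the cloud of v. Apply the inequality to f(a) = h_a(x) for each x. It shows that the average of ‖h_a − h̄_v‖₁ over the cloud is at most d/J.

The function h̄_v is (1/J)-Lipschitz for ℓ_∞. By (∗), it is within 2/J of a function g_v that depends only on a nonempty set I_v of at most b coordinates. For a in the cloud of v, put β_a = ‖h_a − g_v‖₁. The average of β_a over V(H) is at most (d+2)/J.

Call a game edge e = (v,v′) *aligned* if π_e(I_v) meets I_{v′}. Labeling each v by a uniformly random element of I_v satisfies each aligned edge with probability at least 1/b². So the fraction of aligned edges is at most ηb² ≤ 1/J. For the two nodes of an aligned edge, put c_a = 0, which gives ‖h_a − c_a‖₁ ≤ 1.

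Now let e = (v,v′) be an edge that is not aligned, with nodes a = (v,e) and a′ = (v′,e). For uniform x ∈ Q, the variables g_v(x) and g_{v′}(π_e x) are independent. Put c_a = 𝔼g_{v′}. Jensen's inequality gives

$$\|g_v-c_a\|_1\le\mathbb E_x|g_v(x)-g_{v'}(\pi_ex)|\le\beta_a+1/J+\beta_{a'}.$$

Thus ‖h_a − c_a‖₁ ≤ 2β_a + β_{a′} + 1/J. Treat a′ symmetrically. Averaging over all nodes gives at most 3(d+2)/J + 2/J. ∎

**Lemma 10.** In the No case, every stable matching M has size at most (1 + (6d+18)/J)|Ω|.

*Proof.* The matching M has at most |Ω| edges between core agents. Choose j ∈ {1, …, J} such that at most |Ω|/J of them have tier j.

Let M_{≤j} consist of the edges of M of tier at most j. Let A and B be the subsets of Ω that index the core men and the core women, respectively, not covered by M_{≤j}. Then |A| = |B|. Every edge has a core end, so

$$|M|\le(|\Omega|-|A|)+2|A|=|\Omega|+|A|.$$

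We may assume that A and B are nonempty.

Stability implies dist(A,B) > J^j, since a closer pair would give a blocking edge of tier at most j. Define

$$h(\omega)=\min\{1,\ \operatorname{dist}(\omega,B)/J^j\}.$$

This function is J^{−j}-Lipschitz. It equals 1 on A and 0 on B. Summing h over the core men gives the same total as summing it over the core women. Therefore

$$|A|=\sum_{\omega\in A}h(\omega)-\sum_{\omega\in B}h(\omega)=\sum_{u_\omega w_{\omega'}\in M_{\le j}}\bigl(h(\omega')-h(\omega)\bigr).$$

We bound the last sum by tiers.

- Tier-0 edges stay inside a block, and they use each point of Ω at most once on each side. By Lemma 9, they contribute at most 2Σ_{(a,x)} |h(a,x) − c_a| ≤ (6d+16)|Ω|/J.
- Each edge of tier 1, …, j − 1 contributes at most J^{j−1}/J^j. Together they contribute at most |Ω|/J.
- The edges of tier j contribute at most |Ω|/J, by the choice of j.

Hence |A| ≤ (6d+18)|Ω|/J. ∎

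The ratio of the bounds in Lemmas 8 and 10 tends to 3/2 as J → ∞. This proves Theorem 2. ∎

## 4. Proof of Theorem 3

### 4.1 The model

Scores are now nonnegative reals, and p_v(∅) ≤ 0. Each edge e has a nonnegative weight wt(e), and thresholds 0 < γ_e^v ≤ δ_e^v ≤ ∞ at each end v. Infinite thresholds model free edges. A matching is *critical* if it has maximum weight.

For an edge e = uw ∉ M, the *gain* of its end v is p_v(e) − p_v(M(v)). The edge e *cγ-blocks* M if both of the following hold.

1. The matching (M ∖ {M(u), M(w)}) ∪ {e} is critical.
2. The gains of u and w are at least γ_e^u and δ_e^w respectively, or at least δ_e^u and γ_e^w respectively.

A matching is *cγ-stable* if it is critical and no edge cγ-blocks it. The goal is a cγ-stable matching of maximum size.

Csáji's Max-cγ-SMTI, with critical vertices C and critical edges E_c, is the case where wt(e) = |e ∩ C| for e ∈ E_c and wt(e) = 0 otherwise.

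### 4.2 The algorithm

Compute a maximum-weight matching M₀ and an optimal dual solution y ≥ 0, which satisfies y_u + y_w ≥ wt(e) for each edge e = uw. Call e *tight* if equality holds. Call v *required* if y_v > 0. By complementary slackness, a matching is critical exactly when it uses only tight edges and covers all required vertices.

Discard the edges that are not tight. Let ⊤ and ⊥ be levels above and below all others, including −∞. Give each tight edge e = uw four copies, as in [8]:

| copy | level at u | level at w |
|---|---|---|
| e^u | p_u(e) | ⊥ |
| e^1 | p_u(e) − γ_e^u | p_w(e) − δ_e^w |
| e^2 | p_u(e) − δ_e^u | p_w(e) − γ_e^w |
| e^w | ⊥ | p_w(e) |

Call e^1 and e^2 *threshold copies*.

For each required vertex v, add one *reserve copy* of M₀(v), with level ⊥ at v and level ⊤ at the other end. These at most n copies replace the up to Θ(|C|) further copies per edge used in [8]. Krishnaa et al. [16] also start from a feasible matching, for strict preferences and one-sided lower quotas.

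Each vertex ranks its copies by decreasing level. At equal levels, threshold copies come first, and other ties are broken arbitrarily. Find a stable matching M′, and let M be the corresponding set of original edges.

Finally, for each f = uw ∈ M, consider the tight edges between u and w that both ends score at least as highly as f. Replace f by one that maximizes p_u + p_w. Return the resulting matching M*.

After M₀ and y are known, the algorithm takes O(m log m) time. For polynomially bounded integer weights, M₀ can be found in randomized m^{1+o(1)} time by minimum-cost flow [7]. The dual y then comes from a shortest-path computation in the residual graph, in near-linear time [5]. In Csáji's model all weights lie in {0, 1, 2}.

### 4.3 Correctness

**M and M\* are critical.** Since M₀ is a matching, each vertex has at most one copy of level ⊤. If a required vertex were unmatched, its reserve copy would block M′. So M covers every required vertex, and so does M*. Both use only tight edges.

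**No edge cγ-blocks M\*.** Suppose that e = uw does. By condition 1, e is tight. It is not parallel to an edge of M*, because both ends would strictly prefer it to that edge, contrary to the final step.

The matchings M and M* pair the same vertices, and no vertex has a higher score in M than in M*. Hence e also cγ-blocks M. Switching to e leaves the former partners of u and w unmatched, so those partners are not required. In particular, neither u nor w holds a copy of level ⊤ in M′.

By condition 2, some threshold copy e^i has level at least p_v(M(v)) at each matched end v. The copy M′(v) has level at most p_v(M(v)) at v, with equality only if it is not a threshold copy. So each matched end prefers e^i to the copy it holds, and e^i blocks M′. This is a contradiction.

**The ratio is at most 3/2.** Suppose that N is cγ-stable and |N| > (3/2)|M|. Then M △ N contains an M-augmenting path with at most one edge of M.

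All edges of N are tight, and M is maximal among the tight edges. So this path consists of an edge e = uw ∈ M and the edges f = N(u) and g = N(w). The other ends of f and g are unmatched in M, and hence are not required. Thus (N ∖ {f,g}) ∪ {e} is critical.

Let e′ be the copy of e in M′. Neither f^u nor g^w blocks M′. So e′ has level at least p_u(f) at u, and at least p_w(g) at w. In particular, e′ has level ⊥ at neither end, so it is a threshold copy. The two level inequalities are then exactly condition 2 for e and N. Hence e cγ-blocks N, a contradiction.

Since |M*| = |M|, Theorem 3 follows. ∎

## References

General background on stable matchings is in [18].

1. G. Askalidis, N. Immorlica, A. Kwanashie, D. Manlove, E. Pountourakis. Socially stable matchings in the hospitals/residents problem. WADS 2013.
2. T. Austin. On the failure of concentration for the ℓ_∞-ball. Israel J. Math., 2016. arXiv:1309.3315.
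3. N. Bansal, S. Khot. Optimal long code test with one free bit. FOCS 2009.
4. Y. Bartal. Probabilistic approximation of metric spaces and its algorithmic applications. FOCS 1996.
5. A. Bernstein, D. Nanongkai, C. Wulff-Nilsen. Negative-weight single-source shortest paths in near-linear time. FOCS 2022.
6. G. Calinescu, H. Karloff, Y. Rabani. Approximation algorithms for the 0-extension problem. SODA 2001.
7. L. Chen, R. Kyng, Y. Liu, R. Peng, M. Probst Gutenberg, S. Sachdeva. Maximum flow and minimum-cost flow in almost-linear time. FOCS 2022.
8. G. Csáji. A simple 1.5-approximation algorithm for a wide range of maximum size stable matching problems. arXiv:2304.02558.
9. G. Csáji, T. Király, Y. Yokoi. Maximum stable matching with matroids and partial orders. arXiv:2208.09583.
10. S. Dudycz, P. Manurangsi, J. Marcinkowski. Tight inapproximability of minimum maximal matching on bipartite graphs and related problems. WAOA 2021.
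11. K. Iwama, S. Miyazaki, H. Yanagisawa. A 25/17-approximation algorithm for the stable marriage problem with one-sided ties. Algorithmica, 2014.
12. S. Khot. On the power of unique 2-prover 1-round games. STOC 2002.
13. S. Khot, O. Regev. Vertex cover might be hard to approximate to within 2 − ε. J. Comput. Syst. Sci., 2008.
14. Z. Király. Linear time local approximation algorithm for maximum stable marriage. Algorithms, 2013.
15. J. Koenemann, K. Pashkovich, N. Tofigzade. Approximating stable matchings with ties of bounded size. arXiv:2005.05228.
16. P. Krishnaa, G. Limaye, M. Nasre, P. Nimbhorkar. Envy-freeness and relaxed stability under lower quotas. arXiv:1910.07159.
17. C.-K. Lam, C. G. Plaxton. A (1 + 1/e)-approximation algorithm for maximum stable matching with one-sided ties and incomplete lists. SODA 2019.
18. D. Manlove. *Algorithmics of Matching Under Preferences.* World Scientific, 2013.
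19. E. McDermid. A 3/2-approximation algorithm for general stable marriage. ICALP 2009.
20. OpenAI. The Unique Games Theorem. Preprint, September 2026, github.com/openai/math.
21. K. Paluch. Faster and simpler approximation of stable matchings. Algorithms, 2014.
22. C. Papadimitriou, M. Yannakakis. Optimization, approximation, and complexity classes. J. Comput. Syst. Sci., 1991.
23. H. Yanagisawa. *Approximation Algorithms for Stable Marriage Problems.* PhD thesis, Kyoto University, 2007.
24. Y. Yokoi. An approximation algorithm for maximum stable matching with ties and constraints. arXiv:2107.03076.
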